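# Two finite-time expansion profiles determine the local rapidity distribution of a 1D Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local rapidity distribution of a one-dimensional Bose gas is measured by cutting out a slice of the gas and letting it expand. The density profile reproduces the distribution only at infinite time, so finite-time data have been either read as an approximation or fitted with a few-parameter ansatz. Here we prove, within Euler-scale Generalized Hydrodynamics, that the profiles at any two different expansion times determine the rapidity distribution exactly. This holds at every repulsion strength and for all states, thermal or not, whose occupation factor decays faster than exponentially. The inversion is globally Lipschitz stable, which gives an ansatz-free error bound that includes noise and the inhomogeneity of the slice. A single profile is enough at strong repulsion, and in general it leaves at most finitely many parameters undetermined.

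---

Cold atoms in tight waveguides realize the Lieb-Liniger model of one-dimensional (1D) bosons with contact repulsion [1,2]. Because the model is integrable, its local stationary states are labelled by a whole function, the rapidity distribution [2,3]. Generalized Hydrodynamics (GHD) describes how this function varies in space and time [4,5].

Rapidities can be observed because they become the velocities of the atoms at the end of a 1D expansion [6,7]. This was first used to measure the distribution of entire clouds [8,9]. Dubois *et al.* made the measurement local [10]. They keep only a slice of length $\ell$ around a point $x_0$, let it expand for a time $\tau$, and read its rapidity distribution from the density $n$:

$$\rho(\theta)\simeq \tau\, n(x_0+\theta\tau,\tau)/\ell . \tag{1}$$

Equation (1) is only asymptotic. Its error was estimated in Ref. [10] at about 12% for $\tau=50$ ms, and reaching 2% would have taken 400 ms. The same work suggested correcting for this by a GHD fit, and carried one out with a thermal ansatz. Whether finite-time profiles fix $\rho$ without an ansatz was left open.

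The closest later result concerns a semi-infinite gas released into vacuum [11]. There, the occupation factor is rebuilt step by step from the tail of the self-similar profile. The convergence of that scheme was tested numerically but not proved, and its sensitivity to noise led the authors back to a three-parameter fit. It also does not apply to a slice, where the waves launched by the two ends overlap. For a slice, the forward problem has been solved in the zero-temperature Gross-Pitaevskii limit [12].

In this Letter we solve the inverse problem for a finite slice, at finite times and at any coupling. We keep from Ref. [11] the idea of reading a profile inward from its tail, and show that a second profile supplies the information that this reading lacks.

***Protocol.*** We set $\hbar=m=1$ and place the slice on $[-\ell,0]$. As in Ref. [10], the slice is first taken to be uniform, and its expansion obeys Euler-scale GHD,

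$$\partial_t f+\partial_x(vf)=0,\qquad v(\theta)=\theta-\int\varphi(\theta-\theta')\,[v(\theta)-v(\theta')]\,f(\theta')\,d\theta' . \tag{2}$$

Here $\varphi(\theta)=2g/(g^2+\theta^2)$, $g>0$ is the coupling constant, and $n=\int f\,d\theta$. Writing $*$ for convolution in $\theta$, we label a state by

$$\sigma=\rho/h_0,\qquad h_0=1+\varphi*\rho , \tag{3}$$

so that $2\pi\sigma\in[0,1]$ is its occupation factor.

Fix an even envelope $\bar\sigma\le 1/2\pi$ such that $\bar\sigma(\theta)e^{\lambda|\theta|}$ is bounded for every $\lambda$. Let $\mathcal C$ be the class of all states with $0\le\sigma\le\bar\sigma$. No smoothness or symmetry is assumed. A suitable envelope covers thermal states, Fermi seas, and doubly peaked states of the kind observed in Ref. [10].

The protocol is to record the profile at two times $\tau_1<\tau_2$. We compare two states, and their profiles, using

$$\operatorname{dist}(\rho,\tilde\rho)=\sup_{|\psi|\le1,\ |\psi'|\le1}\int\psi\,(\rho-\tilde\rho)\,d\theta , \tag{4}$$

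$$\Delta=\Delta_1+\Delta_2,\qquad \Delta_j=\int\frac{dx}{\tau_j}\,e^{\lambda|x|/\tau_j}\,|n(x,\tau_j)-\tilde n(x,\tau_j)| . \tag{5}$$

Our main result is the following.

**Theorem.** *Let $g>0$, $\ell>0$ and $0<\tau_1<\tau_2$. There are constants $\lambda$ and $C$, depending only on $g$, $\bar\sigma$, $\tau_1/\ell$ and $\tau_2/\ell$, such that any two states in $\mathcal C$ satisfy*

$$\operatorname{dist}(\rho,\tilde\rho)\le C\,\Delta . \tag{6}$$

*In particular, the two profiles determine $\rho$.*

The two states need not be close, and neither time needs to be long. By Euler scaling, one may equally use two slice lengths and a single time. If the exponential weight is dropped from Eq. (5), the bound holds with $\Delta$ replaced by $\Delta^\kappa$, for any $0<\kappa<1$ and a constant depending on $\kappa$. All proofs are in the Appendix.

***Finite-time expansion.*** We start from a result of Hübner and Doyon [13], which builds on Ref. [14]. Suppose that initially $\sup_\theta(\varphi*\sup_x\sigma)<1$ and $\theta\sigma$ is bounded, as is the case in $\mathcal C$. Then the integrated form of Eq. (2) has a unique solution, given by a contracting fixed-point equation for the cumulative densities.

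For a uniform slice, with $\Phi(x,\theta,t)=\int_x^\infty f\,dx'$, that equation reads

$$\Phi=\sigma\,[Y]_0^{\ell h_0},\qquad Y=\theta t-x+\varphi*\Phi , \tag{7}$$

where $[Y]_0^b=\min(\max(Y,0),b)$. We show that, for every state, the rapidities present at $(x,t)$ fill a single window:

$$f=\sigma h\ \text{ for }\theta_-<\theta<\theta_+,\qquad f=0\ \text{ otherwise},\qquad h=1+\varphi*f . \tag{8}$$

Equivalently, quasiparticles of rapidity $\theta$ lie between a trailing edge $B(\theta)$ and a leading edge $A(\theta)$, both increasing in $\theta$. This is the two-edge counterpart of the bipartite solution of Refs. [4,5].

The width of the window lies between $\ell/t$ and a constant times $\ell/t$. Equation (7) then gives

$$A(\theta)=\theta t+\ell\int_\theta^\infty\varphi(\theta-\theta')\rho(\theta')\,d\theta'+O(1/t).$$

Thus Eq. (1) neglects both the width of the window and an interaction shift that does not decay with time.

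***Why two profiles suffice.*** The slope of a profile has one contribution from each edge. For almost every $x$,

$$-\partial_x n=\sigma(\theta_-)h(\theta_-)^2\,\partial_x\theta_- \;-\;\sigma(\theta_+)h(\theta_+)^2\,\partial_x\theta_+ . \tag{9}$$

Reading the profile from right to left, one would like to solve Eq. (9) for $\sigma(\theta_-)$, using the values already found at larger rapidities. The obstacle is the position of the trailing edge. It depends on $h_0$, and hence on the slow quasiparticles that have not been reached yet.

The second profile removes this obstacle, because the window shrinks strictly with time at fixed $\theta_-$. By the time the reading of the early profile needs the trailing edge of some rapidity, the reading of the late profile has already passed it. So the early profile gives $\sigma$, the late profile gives $h_0$, and each needs only what has been found before. The proof turns this ordering into a delay inequality for the error.

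***Noise and inhomogeneity.*** Now let the slice be inhomogeneous, with $0\le\sigma(y,\theta)\le\bar\sigma(\theta)$. Let $\rho_0$ and $\sigma_0$ describe the state at its center, and define

$$\varepsilon_{\rm inh}=\frac1\ell\int_{-\ell}^0dy\int d\theta\; e^{\lambda|\theta|}\,|\sigma(y,\theta)-\sigma_0(\theta)| . \tag{10}$$

Let $\varepsilon_{\rm noise}$ be the distance (5) between the recorded and the true profiles. For a uniform trial state $\hat\rho\in\mathcal C$, let $\varepsilon_{\rm fit}$ be the distance between its profiles and the recorded ones. Then

$$\operatorname{dist}(\hat\rho,\rho_0)\le C\,(\varepsilon_{\rm fit}+\varepsilon_{\rm noise}+\varepsilon_{\rm inh}) . \tag{11}$$

The trial state $\rho_0$ itself has $\varepsilon_{\rm fit}\le\varepsilon_{\rm noise}+C\varepsilon_{\rm inh}$. A best fit over all of $\mathcal C$ therefore has an error of order $\varepsilon_{\rm noise}+\varepsilon_{\rm inh}$ at most, with no finite-time bias. Equation (11) also applies to any fit made with an ansatz: a state that reproduces both profiles is close to the true one, however it was found.

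***A single profile.*** With only the profile at $\tau_1$, the same argument gives

$$\operatorname{dist}(\rho,\tilde\rho)\le C\Big[\Delta_1+\int\bar\sigma\,e^{\lambda|\theta|}\,|h_0-\tilde h_0|\,d\theta\Big] . \tag{12}$$

This has two consequences, at fixed $\bar\sigma$ and $\tau_1/\ell$. For $g$ above a finite threshold, the last term can be dropped, so one profile determines $\rho$ stably. For any $g$, there are finitely many rapidities $\theta_1,\dots,\theta_K$ such that one profile and the numbers $h_0(\theta_k)$ determine $\rho$ stably.

***Conclusion.*** Within Euler-scale GHD, the slicing method of Ref. [10] needs neither a long expansion nor an ansatz. Two profiles taken at arbitrary times determine the local rapidity distribution, with an error controlled by the noise and by the variation of the state across the slice.

The result has limits. Our constants are not optimized, and they grow quickly at weak coupling and as $\tau_2\to\tau_1$. We have not tested the inversion on data, so we make no claim about its accuracy at present noise levels. Algebraic rapidity tails, such as those created by atom losses [15], are not covered. Whether one profile suffices at every coupling remains open.

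## Appendix

Below, $C$ denotes constants that depend only on $g$, $\bar\sigma$, $\ell$, $\tau_1$ and $\tau_2$. The final bounds are invariant under a common rescaling of $x$, $t$ and $\ell$, so their constants depend on $\ell$ and $\tau_j$ only through $\tau_j/\ell$.

***Dressing.*** The kernel satisfies $\int\varphi=2\pi$, $\varphi\le2/g$ and $|\varphi'|\le\varphi/g$. The function $\varphi*\bar\sigma$ is continuous, is smaller than 1, and vanishes at infinity. Hence $H=(1-\sup\varphi*\bar\sigma)^{-1}$ is finite.

For $0\le a\le\bar\sigma$, define $\psi^{[a]}$ by $\psi^{[a]}=\psi+\varphi*(a\psi^{[a]})$. The Neumann series gives

$$\|\psi^{[a]}\|_\infty\le H\|\psi\|_\infty,\qquad 1\le1^{[a]}\le H,\qquad |\partial_\theta1^{[a]}|\le H/g .$$

In particular $h_0=1^{[\sigma]}$. Subtracting two dressing equations, and using that $\varphi$ is even, gives the standard identities

$$1^{[a]}-1^{[\tilde a]}=\Big(\varphi*\big((a-\tilde a)1^{[a]}\big)\Big)^{[\tilde a]}, \tag{A1}$$

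$$\int\psi\,\big(a1^{[a]}-\tilde a1^{[\tilde a]}\big)\,d\theta=\int(a-\tilde a)\,\psi^{[a]}\,1^{[\tilde a]}\,d\theta . \tag{A2}$$

***The rapidity window.*** Fix $x$ and $t>0$. Put $u=Y/(\ell h_0)$ and $\bar u=[u]_0^1$, so that $\Phi=\ell\rho\bar u$. Differentiating Eq. (7) in $\theta$ gives

$$\ell h_0\,u'(\theta)=t+\ell\int\varphi'(\theta-\theta')\,\rho(\theta')\,[\bar u(\theta')-u(\theta)]\,d\theta' . \tag{A3}$$

The factor $\varphi'(\theta-\theta')$ has the sign of $\theta'-\theta$. So if $\bar u$ is nondecreasing, then

$$u'\ge t/(\ell H)\quad\text{wherever }0\le u\le1 . \tag{A4}$$

To see that $\bar u$ is nondecreasing, replace $\rho$ by $z\rho$ with $z\in[0,1]$. This state stays in $\mathcal C$. The functions $u$ and $u'$ are jointly continuous in $(z,\theta)$, and the set $\{0\le u\le1\}$ stays in a fixed compact interval.

Consider the values of $z$ for which $\bar u$ is nondecreasing. They form a closed set that contains $z=0$. The set is also open: by Eq. (A4) and compactness, $u'>0$ on $\{0\le u\le1\}$ for nearby $z$, which makes $\bar u$ nondecreasing. It therefore contains $z=1$.

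Thus $\{0<u<1\}$ is an interval $(\theta_-,\theta_+)$, of width at most $\ell H/t$. Let $a$ equal $\sigma$ on this interval and $0$ elsewhere.

The difference quotients of $Y$ in $x$ and in $t$ are $-1^{[a']}$ and $\theta^{[a']}$, for functions $0\le a'\le\sigma$ that tend to $a$ almost everywhere. Hence $Y$ is continuously differentiable, with

$$\partial_xY=-h,\qquad \partial_tY=hv,\qquad h=1^{[a]},\qquad hv=\theta^{[a]} . \tag{A5}$$

This gives $f=-\partial_x\Phi=ah$, which is Eq. (8). Equation (9) follows from Eq. (A2) with $\psi=1$, applied to two nearby points.

Next define

$$\Lambda=Y-\ell h_0=\theta t-x-\ell-\varphi*(\ell\rho-\Phi).$$

The function $\Phi$ vanishes below $\theta_-$, and $\ell\rho-\Phi$ vanishes above $\theta_+$. Both are nonnegative. The sign of $\varphi'$ then gives

$$\partial_\theta Y\ge t\quad(\theta\le\theta_-),\qquad \partial_\theta\Lambda\ge t\quad(\theta\ge\theta_+) . \tag{A6}$$

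Combining this with Eq. (A4) and $\Lambda=\ell h_0(u-1)$, we have for all $\theta$

$$|\Lambda|\ge\min\big(\ell,\ t|\theta-\theta_+|/H\big) . \tag{A7}$$

***Motion of the edges.*** The edges $x=A(\theta,t)$ and $x=B(\theta,t)$ are the solutions of $Y=0$ and $\Lambda=0$. Since $0\le\Phi\le\ell\rho$,

$$\theta t\le A\le\theta t+\ell H,\qquad \theta t-\ell H\le B\le\theta t-\ell . \tag{A8}$$

In particular $\theta_+-\theta_-\ge\ell/t$. Set $L=\tau_2+\ell H/g$. For $t\le\tau_2$, Eqs. (A5) and (A6) give

$$t/H\le\partial_\theta A\le L,\qquad t/H\le\partial_\theta B\le L , \tag{A9}$$

and each edge moves at the local value of $v(\theta)$. At fixed $t$, the functions $\theta_-(x)$ and $\theta_+(x)$ are the inverses of $A$ and $B$.

The velocity $v$ is known to increase with $\theta$ [16], and we need a quantitative form of this fact. Differentiating Eq. (2) gives

$$hv'=1+\int\varphi'(\theta-\theta')f(\theta')[v(\theta')-v(\theta)]\,d\theta' .$$

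The continuation argument used for Eq. (A3), now with $f\to zf$, shows that $v'\ge1/H$ on the window.

Let $G(s,t)$ be the upper end of the window whose lower end is $s$, so that $B(G,t)=A(s,t)$. For $t\le\tau_2$,

$$\partial_tG=\frac{v(\theta_-)-v(\theta_+)}{\partial_\theta B}\le-\frac{\ell}{\tau_2HL},\qquad 0<\partial_sG\le\frac{HL}{t} .$$

From now on an index $j$ means evaluation at $t=\tau_j$. With $4d=(\tau_2-\tau_1)\ell/(HL)^2\le\ell/\tau_2$, every state in $\mathcal C$ obeys

$$G_j(s)\ge s+4d,\qquad G_1(s)\ge G_2(s+4d) . \tag{A10}$$

***Comparing two states.*** Tildes refer to the second state. Let $\Sigma(\theta)=\int_\theta^\infty(\sigma-\tilde\sigma)\,d\theta'$. At a point $(x,\tau_j)$, define

$$\alpha=\Big|\int_{\theta_-}^{\tilde\theta_-}\tilde\sigma\Big|,\qquad \beta=\Big|\int_{\theta_+}^{\tilde\theta_+}\tilde\sigma\Big|,\qquad \eta=\sup_\theta|Y-\tilde Y| ,$$

$$\mu=\alpha+|\Sigma(\theta_+)|+\int_{\theta_-}^\infty|\Sigma|,\qquad e=|\Sigma(\theta_-)|+\beta+\mu .$$

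Here $\alpha$ and $\beta$ measure the mismatch of the leading and trailing edges. For any smooth $p(\theta)$, an integration by parts gives

$$\int(a-\tilde a)\,p=(p\Sigma)(\theta_-)-(p\Sigma)(\theta_+)+\int_{\theta_-}^{\theta_+}p'\Sigma+\int_{\theta_-}^{\tilde\theta_-}\tilde\sigma p-\int_{\theta_+}^{\tilde\theta_+}\tilde\sigma p . \tag{A11}$$

First take $p=h\tilde h$, which satisfies $1\le p\le H^2$ and $|p'|\le C$. By Eq. (A2), the left side is then $n-\tilde n$. Isolating the first or the last term on the right gives

$$|\Sigma(\theta_-)|\le|n-\tilde n|+C(\beta+\mu), \tag{A12}$$

$$\beta\le|n-\tilde n|+C\big(|\Sigma(\theta_-)|+\mu\big) . \tag{A13}$$

Next take $p(\theta')=\varphi(\theta-\theta')h(\theta')$. With Eq. (A1), this gives $\sup_\theta|h-\tilde h|\le Ce$.

We now introduce the errors accumulated down to the rapidity $s$:

$$E_j(s)=\int_{A_j(s)}^\infty e_j\,dx,\qquad D_j(s)=\int_{A_j(s)}^\infty|n_j-\tilde n_j|\,dx,\qquad S(s)=\int_s^\infty|\Sigma|\,d\theta .$$

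All three are nonincreasing in $s$. By Eq. (A9), $S\le CE_j$. Since $Y-\tilde Y\to0$ as $x\to+\infty$, integrating Eq. (A5) bounds $\eta$, and Eq. (A6) then bounds the shift of $\theta_-$:

$$\eta_j(x)\le CE_j\big(\theta_-(x)\big),\qquad |\theta_--\tilde\theta_-|\le\eta_j/\tau_j . \tag{A14}$$

In particular $\alpha_j\le C\eta_j$.

To integrate $\mu_j$, change variables to $\theta_+$ in the term $|\Sigma(\theta_+)|$, and to $\theta_-$ in the other two. Using Eqs. (A9), (A10) and (A14), we get

$$\int_{A_j(s)}^\infty\mu_j\,dx\le CR_j(s),\qquad R_j(s)=E_j(s+d)+\int_s^\infty E_j\,ds' . \tag{A15}$$

***Trailing edge in the early profile.*** Let

$$\theta_*=\min\big(G_1(s),\tilde G_1(s-d)\big),\qquad \Omega(s)=\int_{\theta_*}^\infty\tilde\sigma\,|h_0-\tilde h_0|\,d\theta .$$

By Eq. (A10), $\theta_*\ge s$. We claim that

$$\int_{A_1(s)}^\infty\beta_1\,dx\le CR_1(s)+4\ell\,\Omega(s) . \tag{A16}$$

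Take $x\ge A_1(s)$. If $\eta_1(x)\ge\min(d\tau_1,\ell/2)$, then $\beta_1\le\int\bar\sigma\le C\eta_1$. Otherwise $\tilde\theta_-\ge s-d$ by Eq. (A14), so both $\theta_+$ and $\tilde\theta_+$ are at least $\theta_*$.

For $\theta$ between $\theta_+$ and $\tilde\theta_+$, the functions $\Lambda$ and $\tilde\Lambda$ have opposite signs. Therefore

$$|\Lambda|\le|\Lambda-\tilde\Lambda|\le\eta_1+\ell\,|h_0-\tilde h_0| ,$$

and at least one of two cases occurs.

(i) $|\Lambda|\le2\eta_1$. By Eq. (A7), these rapidities contribute at most $C\eta_1$ to $\beta_1(x)$.

(ii) $|\Lambda|\le2\ell|h_0-\tilde h_0|$. Since $|\partial_x\Lambda|\ge1$, for each $\theta$ this happens on a set of $x$ of length at most $4\ell|h_0-\tilde h_0|$.

On integrating over $x$, the terms $C\eta_1$ give at most $CR_1(s)$ by Eq. (A14), and case (ii) gives at most $4\ell\,\Omega(s)$. This proves Eq. (A16).

***Information from the late profile.*** The key estimate is

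$$\Omega(s)\le CE_2(s+d) . \tag{A17}$$

Let $x_2=A_2(s+2d)$. If $\eta_2(x_2)>d\tau_2$, then $\Omega\le H\int\bar\sigma\le C\eta_2(x_2)$, and Eq. (A17) follows from Eq. (A14).

Otherwise Eq. (A14) gives $\tilde\theta_-(x_2)\le s+3d$, that is, $\tilde A_2(s+3d)\ge x_2$. Take $\theta\ge\theta_*$. By Eq. (A10), at least one of the following holds:

- $\theta\ge G_2(s+4d)$, so that $B_2(\theta)\ge A_2(s+4d)$.
- $\theta\ge\tilde G_2(s+3d)$, so that $\tilde B_2(\theta)\ge\tilde A_2(s+3d)$.

In both cases $X=\max\big(B_2(\theta),\tilde B_2(\theta)\big)\ge x_2$.

At $x=X$, one of $\Lambda$ and $\tilde\Lambda$ vanishes, and the other is at most $H|B_2-\tilde B_2|$ in modulus. Since $\ell(h_0-\tilde h_0)=(Y-\tilde Y)-(\Lambda-\tilde\Lambda)$,

$$\ell\,|h_0-\tilde h_0|(\theta)\le H\,|B_2-\tilde B_2|(\theta)+CE_2(s+2d) . \tag{A18}$$

Let $I(\theta)$ be the part of the interval between $B_2(\theta)$ and $\tilde B_2(\theta)$ that lies to the right of $A_2(s+d)$. By Eq. (A9), its length $|I|$ is at least $\min(|B_2-\tilde B_2|,\,d\tau_2/H)$. By Eq. (A8), $|B_2-\tilde B_2|\le\ell H$. Together these give $|B_2-\tilde B_2|\le C|I|$.

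A point $x$ lies between $B_2(\theta)$ and $\tilde B_2(\theta)$ exactly when $\theta$ lies between $\theta_+(x)$ and $\tilde\theta_+(x)$. So, by Fubini's theorem,

$$\int\tilde\sigma\,|I|\,d\theta=\int_{A_2(s+d)}^\infty\beta_2\,dx\le E_2(s+d) .$$

Integrating Eq. (A18) against $\tilde\sigma$ over $\theta\ge\theta_*$ now gives Eq. (A17).

***Proof of the theorem.*** Integrate Eq. (A12) for $j=1$, and use Eqs. (A15) and (A16). This gives

$$E_1\le C\,(D_1+R_1+\Omega) . \tag{A19}$$

Integrate Eq. (A13) for $j=2$, and use Eq. (A15) and $S\le CE_1$. This gives $E_2\le C(D_2+R_2+E_1)$. Set $E=E_1+E_2$ and $D=D_1+D_2$. With Eq. (A17), we obtain the delay inequality

$$E(s)\le C_*\Big[D(s)+E(s+d)+\int_s^\infty E\,ds'\Big] . \tag{A20}$$

We close it with an exponential weight, as is usual for Volterra equations. Choose $\lambda$ such that $C_*(e^{-\lambda d}+1/\lambda)\le1/2$, and let $M=\sup_{s\ge-1}e^{\lambda s}E(s)$.

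By Eq. (A8), all four window ends at $(x,\tau_j)$ are at least $(x-\ell H)/\tau_j$. The decay of $\bar\sigma$ then makes $e_j$ decay faster than any exponential as $x\to+\infty$, so $M$ is finite. Also $A_j(s)\ge s\tau_j$, so $e^{\lambda s}D(s)\le C\Delta$. Equation (A20) gives $M\le C\Delta+M/2$, and hence

$$\int_{-1}^\infty|\Sigma|\,d\theta\le C\Delta .$$

The reflection $(x,\theta)\to(-\ell-x,-\theta)$ preserves the slice and the class $\mathcal C$. It gives the same bound for $\int_{-\infty}^1|\Sigma_-|\,d\theta$, where $\Sigma_-(\theta)=\int_{-\infty}^\theta(\sigma-\tilde\sigma)\,d\theta'$.

Now take $\psi$ as in Eq. (4). By Eq. (A2),

$$\int\psi\,(\rho-\tilde\rho)=\int(\sigma-\tilde\sigma)\,p,\qquad p=\psi^{[\sigma]}\tilde h_0,\qquad |p|+|p'|\le C .$$

Let $\chi$ be a smooth function equal to 0 for $\theta\le-1$ and to 1 for $\theta\ge1$. Then

$$\int(\sigma-\tilde\sigma)\,p=\int\Sigma\,(\chi p)'-\int\Sigma_-\,\big((1-\chi)p\big)'\le C\Delta .$$

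This proves Eq. (6). ∎

For the unweighted version, Hölder's inequality gives

$$\int e^{\lambda|x|/\tau_j}|n_j-\tilde n_j|\le\Big(\int|n_j-\tilde n_j|\Big)^{\kappa}\Big(\int e^{\lambda|x|/[(1-\kappa)\tau_j]}(n_j+\tilde n_j)\Big)^{1-\kappa}.$$

By Eq. (A8), the last factor is bounded uniformly on $\mathcal C$.

***Bound for a single profile.*** Equation (A19) involves only the profile at $\tau_1$, and we may put $\tau_2=2\tau_1$ to fix $d$. Since $\theta_*\ge s$,

$$e^{\lambda s}\,\Omega(s)\le\int\bar\sigma\,e^{\lambda|\theta|}\,|h_0-\tilde h_0|\,d\theta .$$

Applying the weighted argument above to Eq. (A19) gives Eq. (12).

The constants $C$ and $\lambda$ in Eq. (12) depend on $g$ only through upper bounds on $H$ and $1/g$. They can therefore be chosen independent of $g$ for $g\ge\max(1,4\int\bar\sigma)$, where $H\le2$. In that range, $h_0-\tilde h_0=\varphi*(\rho-\tilde\rho)$ is bounded by $(2/g)\operatorname{dist}(\rho,\tilde\rho)$. For large enough $g$, the last term of Eq. (12) is thus absorbed by the left side.

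For arbitrary $g$, both $h_0-\tilde h_0$ and its derivative are bounded by $C\operatorname{dist}(\rho,\tilde\rho)$. Choose the points $\theta_k$ on a sufficiently wide and fine grid. The last term of Eq. (12) is then at most

$$\tfrac12\operatorname{dist}(\rho,\tilde\rho)+C\max_k|h_0(\theta_k)-\tilde h_0(\theta_k)| ,$$

which proves the second consequence.

***Inhomogeneous slice.*** For a general slice, the fixed-point equation of Ref. [13] is

$$\Phi=\mathcal N(Y,\theta),\qquad Y=\theta t-x+\varphi*\Phi .$$

The function $\mathcal N$ vanishes for $Y\le0$. Its slope $\mathcal N'$ in $Y$ equals $\sigma(y,\theta)$ at $Y=\int_y^0h_0(y',\theta)\,dy'$ for $-\ell<y<0$, and is zero elsewhere. For almost every $x$, we have $\partial_xY=-1^{[a]}$ and $f=a1^{[a]}$, with $a=\mathcal N'(Y,\theta)$.

Let tildes denote the inhomogeneous slice, and compare it with the uniform slice $\sigma_0$. By Eq. (A1), the supports of $\mathcal N'$ and $\tilde{\mathcal N}'$ differ in length by at most $C\varepsilon_{\rm inh}$. Hence

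$$r(\theta)=\int|\tilde{\mathcal N}'-\mathcal N'|\,dY\le H\int_{-\ell}^0|\sigma(y,\theta)-\sigma_0(\theta)|\,dy+C\varepsilon_{\rm inh}\,\bar\sigma(\theta) .$$

Since $|\tilde{\mathcal N}-\mathcal N|\le r$, subtracting the two fixed-point equations gives

$$\eta_{\max}=\sup_{x,\theta}|Y-\tilde Y|\le\frac{2H}{g}\int r\,d\theta\le C\varepsilon_{\rm inh} .$$

The function $\mathcal N'$ is piecewise constant in $Y$, with two jumps of size $\sigma_0$. Both $|\partial_xY|$ and $|\partial_x\tilde Y|$ are at least 1. Therefore, for each $\theta$,

$$\int|a-\tilde a|\,dx\le r(\theta)+4\,\bar\sigma(\theta)\,\eta_{\max} .$$

Both $a$ and $\tilde a$ vanish unless $|x-\theta t|\le\ell H$, and Eq. (A2) gives $|n-\tilde n|\le H^2\int|a-\tilde a|\,d\theta$. It follows that the profiles of the two slices differ by $\Delta\le C\varepsilon_{\rm inh}$. The triangle inequality and Eq. (6) then give Eq. (11).
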